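\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tq}{\widetilde{q}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Trace asymptotics on large boxes]{A short proof of the full Szeg\H{o}-type trace asymptotics for ergodic operators on large boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a selfadjoint $\Z^d$-ergodic operator on $L^2(\R^d)$, and suppose that the operator kernel of $g(H)$ decays rapidly. Dietlein showed that, for smooth $h$, the averaged trace of $h(g(H)_{[-L,L]^d})$ is a polynomial in $L$ up to a small remainder. We give a short, self-contained proof of this theorem, including the formula for the coefficients. The proof uses no resolvents, treats both of Dietlein's decay hypotheses at once, and improves the remainder by a factor $L^{-d}$.
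\end{abstract}

\maketitle

\section{Introduction}

The limit theorems of Szeg\H{o} \cite{Sz15,Sz52} describe large Toeplitz matrices $T_L(a)$ of size $L$ with a smooth real symbol $a$. Written for traces, they say that a sufficiently regular test function $h$ satisfies
\begin{equation}\label{eq:szego}
\Tr h(T_L(a)) = A_0L+A_1+o(1)\qquad(L\to\infty).
\end{equation}
The first term comes from the interior of the interval and the second from its end points. For Wiener--Hopf operators on dilates of a smooth domain in $\R^d$, Widom \cite{Wi85} extended \eqref{eq:szego} to all orders. For Toeplitz matrices on lattice boxes, expansions with $d+1$ terms go back to Seghier \cite{Se86} and Thorsen \cite{Th96}, who assumed a factorization of the symbol.

More recently the convolution operator has been replaced by a function $g(H)$ of an ergodic operator $H$, partly in connection with the entanglement entropy of disordered fermions; see \cite{KP15,EPS17}. In this setting Dietlein \cite{Di18} obtained the complete expansion on the cubes $\Lambda_L:=[-L,L]^d$. If the operator kernel of $g(H)$ decays fast enough and $h$ is smooth enough, with $h(0)=0$, then for some $\gamma>0$
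\begin{equation}\label{eq:informal}
\E\big[\Tr h(g(H)_{\Lambda_L})\big]=\sum_{m=0}^dA_m(2L)^{d-m}+\cO(L^{-\gamma})\qquad(\N\ni L\to\infty).
\end{equation}
Related expansions for translation-invariant operators and entire $h$ were later found by Pfirsch \cite{Pf19} on polygons and by Bollmann \cite{Bo25} for the massless Dirac operator on cubes. An elementary treatment of one-dimensional Toeplitz determinants was given by Klich and Rajagopal \cite{KR26}. We know of no second proof of Dietlein's theorem in its full generality.

The proof in \cite{Di18} has an analytic and an algebraic part. The analytic part is carried out twice. For uniform polynomial decay it relies on a polynomial Combes--Thomas estimate and the holomorphic functional calculus. For averaged exponential decay it develops a new Combes--Thomas estimate by complex interpolation and inserts it into the Helffer--Sj\"ostrand formula. The algebraic part cuts a corner of the cube into $d!$ simplices, telescopes on each in a different order, and regroups the resulting terms.

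In this paper we replace both parts by shorter arguments. For the analytic part, we delete the long jumps of $g(H)$ that begin or end near a given point. Seen from that point, low powers of the remaining operator cannot distinguish two domains that agree nearby, and so Taylor's formula compares the two unitary groups. By Duhamel's formula the deleted jumps enter the error \emph{linearly}. Decay in expectation is therefore as good as uniform decay, and one argument covers both cases. For the algebraic part, a single inclusion--exclusion identity on the whole corner assigns one operator to each face. The expansion follows at once, and a count of subsets gives Dietlein's coefficients.

The ingredients have precedents. Polynomial approximation is the classical route to decay of functions of band matrices \cite{DMS84,BG99}. The Fourier representation of $h$ is combined with finite propagation speed in \cite{CGT82}. Splitting a generator into short-range and long-range parts is familiar from Lieb--Robinson bounds \cite{FGCG15,MKN17}. From \cite{Di18} we keep the reduction to one corner and the interpolation from operator norm to trace norm. The alternating sums \eqref{eq:F} below appear for $d=2$ in \cite{Pf19}, for general $d$ in \cite{Bo25}, and in symmetrized form in \cite[Rem.~2.3]{Di18}, where they are obtained after the expansion has been proved. No result of these papers is used in our proof.

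Section~\ref{sec:model} contains the model and the main result, Theorem~\ref{th:main}, and reduces it to Theorems~\ref{th:local} and~\ref{th:algebra}. These are proved in Sections~\ref{sec:local} and~\ref{sec:algebra}.

\section{Model and Result}\label{sec:model}

\subsection{Model}

We write $|x|$ for the supremum norm on $\R^d$ and $\chi_G$ for the projection of $L^2(\R^d)$ onto a measurable set $G$. For $a\in\Z^d$ let $Q_a:=a+[0,1)^d$ and $\chi_a:=\chi_{Q_a}$. The operator norm is $\|\cdot\|$, and $\|\cdot\|_p$ is the Schatten (quasi-)norm of order $p>0$. For a bounded operator $X$ we put $X_G:=\chi_GX\chi_G$, acting on $L^2(\R^d)$. All functions are Borel measurable.

Let $\omega\mapsto H=H_\omega$ be a measurable family of selfadjoint operators on $L^2(\R^d)$ over a probability space $(\Omega,\mathbb P)$, with expectation $\E$. Call an isometry $\phi$ of $\R^d$ a \emph{symmetry} if there is a measure preserving map $\Theta_\phi:\Omega\to\Omega$ such that
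\[
U_\phi H_\omega U_\phi^*=H_{\Theta_\phi\omega},\qquad\text{where } U_\phi\psi:=\psi\circ\phi^{-1}.
\]
The standing assumptions are those of \cite{Di18}.
\begin{itemize}
\item[$(\mathcal A_0)$] Translations by vectors in $\Z^d$ are symmetries.
\item[$(\mathcal A_1)$] For every $p>0$ and every bounded, compactly supported $u:\R\to\R$,
\[
\sup_{a,b\in\Z^d}\operatorname*{ess\,sup}_{\omega\in\Omega}\|\chi_au(H_\omega)\chi_b\|_p<\infty .
\]
\item[$(\mathcal A_2)$] Permutations of the coordinates are symmetries.
\item[$(\mathcal A_3)$] Sign changes of the coordinates are symmetries.
\end{itemize}

\subsection{Main result}

Fix a bounded, compactly supported $g:\R\to\R$ and set $K:=g(H)$. Let $\widehat\Sigma_g$ be the smallest closed interval that almost surely contains the spectrum of $K$. The two decay hypotheses of \cite{Di18} are the following, with constants $C,\mu>0$ independent of $a,b\in\Z^d$.
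\begin{itemize}
\item[$(\mathcal L_{1,q})$] $\|\chi_aK\chi_b\|\le C(1+|a-b|)^{-q}$ almost surely.
\item[$(\mathcal L_2)$] $\E\|\chi_aK\chi_b\|\le Ce^{-\mu|a-b|}$.
\end{itemize}
In \cite{Di18} these bounds and $(\mathcal A_1)$ are imposed for all translates of the unit cube; we need only the cubes $Q_a$.

Let $[n]:=\{1,\dots,n\}$ and $[0]:=\varnothing$. Given a test function $h$, define for $S\subseteq[d]$ and $0\le n\le d$
\[
G_S:=\{x\in\R^d:\ x_i\ge0\text{ for all }i\in S\},\qquad f_S:=h(K_{G_S}),\qquad f_n:=f_{[n]}.
\]
For $0\le m\le d$ let $W_m:=[0,\infty)^m\times[0,1)^{d-m}$. For $1\le n\le m$ let $\widehat\chi_{m,n}$ be the projection onto
\[
\widehat W_{m,n}:=\{x\in W_m:\ x_1\le\dots\le x_n\text{ and }x_i\le x_n\text{ for }n<i\le m\},
\]
and put
\[
c_{m,n}:=\frac{(-1)^{m-n}2^m\,d!}{(m-n)!\,(d-m)!}.
\]

\begin{theorem}\label{th:main}
Assume $(\mathcal A_0)$--$(\mathcal A_3)$. Let $h:\R\to\C$ be bounded and compactly supported with $h(0)=0$, and let $\tq>d$. Suppose that either
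\begin{enumerate}
\item[(i)] $(\mathcal L_2)$ holds and $h\in\mathcal C^{\lfloor2\tq+2\rfloor}(\R)$, or
\item[(ii)] $(\mathcal L_{1,q})$ holds for some $q>2d+\tq$ and $h$ is $\mathcal C^\infty$ in a real neighbourhood of $\widehat\Sigma_g$.
\end{enumerate}
Then $\E\|\widehat\chi_{m,n}\{f_n-f_{n-1}\}\|_1<\infty$ for $1\le n\le m\le d$, and as $\N\ni L\to\infty$
\begin{equation}\label{eq:main}
\E\big[\Tr h(K_{\Lambda_L})\big]=\sum_{m=0}^dA_m(2L)^{d-m}+\cO(L^{d-\tq}).
\end{equation}
Here $A_0=\E[\Tr(\chi_{[0,1)^d}f_0)]$ and, for $1\le m\le d$,
\begin{equation}\label{eq:coeff}
A_m=\sum_{n=1}^mc_{m,n}\Tr\Big(\E\big[\widehat\chi_{m,n}\{f_n-f_{n-1}\}\widehat\chi_{m,n}\big]\Big).
\end{equation}
\end{theorem}

This contains the main result of Dietlein \cite[Thm.~2.2]{Di18}. There $\tq>2d$ is required, the remainder is $\cO(L^{2d-\tq})$, and in case (ii) the function $h$ must be analytic in a complex neighbourhood of $\widehat\Sigma_g$ of prescribed size. The coefficients are the same; the value of $A_0$ is given in \cite[Sec.~4.1]{Di18}.

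We derive Theorem~\ref{th:main} from a locality estimate and a combinatorial statement. The first needs no symmetries and only the decay
\begin{equation}\label{eq:decay}
\E\|\chi_aK\chi_b\|\le C(1+|a-b|)^{-q}\qquad(a,b\in\Z^d).
\end{equation}

\begin{theorem}\label{th:local}
Assume $(\mathcal A_1)$, and \eqref{eq:decay} for some $q>2d$. Let $h(0)=0$ and, for some real $k\ge1$,
\begin{equation}\label{eq:fourier}
h(x)=\int_\R e^{itx}\,\widehat h(t)\dd t\qquad\text{with}\qquad\int_\R(1+|t|)^k|\widehat h(t)|\dd t<\infty .
\end{equation}
Let $0<s<s_0:=k(q-2d)/(k+q-d)$. Then there is a constant $C$ such that
\begin{equation}\label{eq:local}
\E\big\|\chi_a\{h(K_G)-h(K_{G'})\}\big\|_1\le C(1+R)^{-s}
\end{equation}
for all $a\in\Z^d$, all $R\ge0$, and all measurable $G,G'\subseteq\R^d$ that agree on every cube $Q_b$ with $|b-a|<R$.
\end{theorem}

\begin{theorem}\label{th:algebra}
Assume $(\mathcal A_0)$, $(\mathcal A_2)$ and $(\mathcal A_3)$. Let $h$ be bounded with $h(0)=0$, and suppose that the conclusion of Theorem~\ref{th:local} holds for some $s>d$. Then the conclusions of Theorem~\ref{th:main} hold with $\tq=s$.
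\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
It suffices to apply Theorem~\ref{th:local} with $s_0>\tq$. By Plancherel's theorem and the Cauchy--Schwarz inequality, every $h\in\mathcal C_c^\ell(\R)$ satisfies \eqref{eq:fourier} for all $k<\ell-1/2$.

In case (i) take $k=\lfloor2\tq+1\rfloor>\tq$. The bound \eqref{eq:decay} holds for every $q$, and $s_0\to k$ as $q\to\infty$.

In case (ii) the bound \eqref{eq:decay} holds for the given $q$. Almost surely, every $K_G$ has its spectrum in $\widehat\Sigma_g\cup\{0\}$. Multiplying $h$ by a smooth cutoff equal to one on $\widehat\Sigma_g$ therefore changes no $h(K_G)$, and we may assume $h\in\mathcal C_c^\infty(\R)$. Now $k$ is arbitrary, and $s_0\to q-2d>\tq$ as $k\to\infty$.
\end{proof}

\begin{remarks}
(i) Theorems~\ref{th:local} and~\ref{th:algebra} give the expansion whenever $s_0>d$. Averaged polynomial decay and finitely many derivatives of $h$ are thus enough.

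(ii) Under $(\mathcal L_2)$ the proof above works for $h\in\mathcal C_c^\ell(\R)$ with $\ell>\tq+1/2$. An improvement of this size was anticipated in \cite[Rem.~2.7(i)]{Di18}.
\end{remarks}

\section{Proof of Theorem~\ref{th:local}}\label{sec:local}

Put $D:=h(K_G)-h(K_{G'})$. We first bound $\chi_aD$ in operator norm, by removing long jumps from $K$, and then pass to the trace norm with the help of $(\mathcal A_1)$. Constants $C$ may change from line to line, but do not depend on $\omega$, $a$, $R$, $G$, $G'$ or the integer $N$ below.

\subsection{The operator norm}

We claim that
\begin{equation}\label{eq:opnorm}
\E\|\chi_aD\|\le C(1+R)^{-s_0}.
\end{equation}
Since $\|D\|\le2\sup|h|$, we may assume $R\ge1$. Let $N\ge k$ be an integer, set $r:=R/N$, and write $K=B+J$ with
\[
J:=\sum_{\substack{b,c\in\Z^d:\ |b-c|>r,\\ \min\{|b-a|,|c-a|\}<R}}\chi_bK\chi_c .
\]
At most $(3R)^d$ lattice points lie within distance $R$ of $a$. So by \eqref{eq:decay} the series almost surely converges absolutely in norm, and
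\begin{equation}\label{eq:J}
\E\|J\|\le CR^d\sum_{c\in\Z^d:\,|c|>r}(1+|c|)^{-q}\le CR^dr^{d-q}=CR^{2d-q}N^{q-d}.
\end{equation}
The index set is symmetric in $b$ and $c$, hence $J$ and $B$ are selfadjoint.

By construction, $\chi_bB\chi_c=0$ if $|b-a|<R$ and $|b-c|>r$. The projections $P_j:=\sum_{|b-a|\le jr}\chi_b$ therefore satisfy $P_jB=P_jBP_{j+1}$ for $0\le j<N$. As $P_0=\chi_a$, we get
\[
\chi_a(B_G)^n=(P_0\chi_G)B(P_1\chi_G)B\cdots B(P_n\chi_G)\qquad(1\le n<N),
\]
and likewise for $G'$. By hypothesis $P_j\chi_G=P_j\chi_{G'}$ for $j<N$. Thus
\begin{equation}\label{eq:powers}
\chi_a(B_G)^n=\chi_a(B_{G'})^n\qquad(0\le n<N).
\end{equation}

Suppose that $\|J\|\le1$, so that $\|B\|\le M:=1+\sup|g|$. For real $x$, Taylor's formula gives $|e^{ix}-\sum_{n<N}(ix)^n/n!|\le|x|^N/N!\le(e|x|/N)^N$. The Taylor polynomials cancel by \eqref{eq:powers}. Using also unitarity and $N\ge k$, we obtain for $t\in\R$
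\[
\big\|\chi_a\{e^{itB_G}-e^{itB_{G'}}\}\big\|\le2\min\big\{1,(eM|t|/N)^N\big\}\le2(eM|t|/N)^k.
\]
Duhamel's formula $e^{itX}-e^{itY}=i\int_0^te^{iuX}(X-Y)e^{i(t-u)Y}\dd u$ shows that $\|e^{itK_G}-e^{itB_G}\|\le|t|\,\|J\|$, and the same holds for $G'$. Hence
\[
\big\|\chi_a\{e^{itK_G}-e^{itK_{G'}}\}\big\|\le2|t|\,\|J\|+2(eM|t|/N)^k .
\]
Integration against $|\widehat h(t)|$ yields, by \eqref{eq:fourier},
\begin{equation}\label{eq:pointwise}
\|\chi_aD\|\le C\big(\|J\|+N^{-k}\big).
\end{equation}
If $\|J\|>1$, then \eqref{eq:pointwise} holds as well, because $\|D\|\le2\sup|h|$. Taking expectations and inserting \eqref{eq:J} gives
\[
\E\|\chi_aD\|\le C\big(R^{2d-q}N^{q-d}+N^{-k}\big).
\]
Choose $N:=\lceil kR^{s_0/k}\rceil$. Since $2d-q+(q-d)s_0/k=-s_0$, both terms are at most $CR^{-s_0}$. This proves \eqref{eq:opnorm}.

\subsection{The trace norm}

Let $p:=1-s/s_0\in(0,1)$. By \eqref{eq:fourier} the derivative $h'$ is bounded. As $h(0)=0$, we have $h(x)=xh_1(x)$ with $h_1$ bounded, and so
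\[
\chi_ah(K_G)=\chi_G\,(\chi_aK)\,\chi_Gh_1(K_G).
\]
Assumption $(\mathcal A_1)$ for $u=g^2$ gives $\|\chi_aK\|_p^2=\|\chi_ag^2(H)\chi_a\|_{p/2}\le C$ almost surely. Hence $\|\chi_ah(K_G)\|_p\le C$. The same is true for $G'$, so $\|\chi_aD\|_p\le C$ almost surely.

Singular values are at most the operator norm, so every compact $X$ obeys $\|X\|_1\le\|X\|^{1-p}\|X\|_p^p$. With Jensen's inequality and \eqref{eq:opnorm} we conclude that
\[
\E\|\chi_aD\|_1\le C\big(\E\|\chi_aD\|\big)^{s/s_0}\le C(1+R)^{-s}. 
\]
This is \eqref{eq:local}. \qed

\section{Proof of Theorem~\ref{th:algebra}}\label{sec:algebra}

The first part of the proof establishes the expansion, with each coefficient given by a single trace. The second part converts that trace into \eqref{eq:coeff}.

For a set $W\subseteq\R^d$ and a linear combination $X$ of operators $h(K_G)$ we abbreviate
\[
\tau(W,X):=\E\big[\Tr(\chi_WX)\big].
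\]
This is well defined, and additive in $W$, as long as
\[
\E\|\chi_WX\|_1\le\sum_{a:\,Q_a\cap W\ne\varnothing}\E\|\chi_aX\|_1<\infty .
\]
Bounded sets $W$ always qualify, by \eqref{eq:local} with $R=0$ and $G'=\varnothing$. Moreover, \emph{$\tau(W,X)$ does not change if $W$ and all sets $G$ occurring in $X$ are replaced by their images under a symmetry $\phi$.} Indeed, conjugation by $U_\phi$ makes this replacement and turns $\omega$ into $\Theta_\phi\omega$.

\subsection{First part of the proof}

For $S\subseteq[d]$ define
\begin{equation}\label{eq:F}
F_S:=\sum_{T\subseteq S}(-1)^{|S|-|T|}f_T,\qquad\text{so that}\qquad f_{[d]}=\sum_{S\subseteq[d]}F_S
\end{equation}
by inclusion--exclusion. For any $j\in[m]$, pairing the subsets that differ only by $j$ gives
\begin{equation}\label{eq:pair}
F_{[m]}=\sum_{T:\ j\in T\subseteq[m]}(-1)^{m-|T|}\{f_T-f_{T\setminus\{j\}}\}.
\end{equation}
The sets $G_T$ and $G_{T\setminus\{j\}}$ agree on $\{x_j\ge0\}$. So \eqref{eq:local} with $R=a_j$ yields
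\begin{equation}\label{eq:wall}
\E\big\|\chi_a\{f_T-f_{T\setminus\{j\}}\}\big\|_1\le C(1+a_j)^{-s}\qquad(j\in T,\ a_j\ge0).
\end{equation}
Let $m\ge1$. The cubes that make up $W_m$ have $a\in\N_0^m\times\{0\}^{d-m}$. For each such $a$ choose $j\in[m]$ with $a_j=|a|$. Then \eqref{eq:pair} and \eqref{eq:wall} give $\E\|\chi_aF_{[m]}\|_1\le C(1+|a|)^{-s}$, which is summable because $s>d\ge m$. Hence $\tau(W_m,F_{[m]})$ is defined, and with $W_m^L:=[0,L)^m\times[0,1)^{d-m}$ we have
\begin{equation}\label{eq:tail}
\tau(W_m^L,F_{[m]})=\tau(W_m,F_{[m]})+\cO(L^{m-s}).
\end{equation}
For $m=0$ this is trivially true, as $W_0^L=W_0$.

Since $h(0)=0$, we have $h(K_{\Lambda_L})=\chi_{\Lambda_L}h(K_{\Lambda_L})$. By $(\mathcal A_3)$ the $2^d$ subcubes of $\Lambda_L$ cut out by the coordinate hyperplanes contribute equally to the averaged trace. Translating $[-L,0)^d$ to $[0,L)^d$, we find
\begin{equation}\label{eq:corner}
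\E\big[\Tr h(K_{\Lambda_L})\big]=2^d\,\tau\big([0,L)^d,h(K_{[0,2L]^d})\big)=2^d\,\tau\big([0,L)^d,f_{[d]}\big)+\cO(L^{d-s}).
\end{equation}
The last step is \eqref{eq:local} with $R=L$, applied to each of the $L^d$ unit cubes in $[0,L)^d$.

Now insert $f_{[d]}=\sum_SF_S$. If $|S|=m$, a permutation of the coordinates takes $S$ to $[m]$. The sets $G_T$ with $T\subseteq[m]$ are invariant under translations in the last $d-m$ directions. So $(\mathcal A_2)$ and $(\mathcal A_0)$ give
\[
\tau\big([0,L)^d,F_S\big)=\tau\big([0,L)^d,F_{[m]}\big)=L^{d-m}\,\tau(W_m^L,F_{[m]}).
\]
Together with \eqref{eq:tail} and \eqref{eq:corner}, this proves \eqref{eq:main} for $\tq=s$, with the coefficients
\begin{equation}\label{eq:face}
A_m=2^m\binom dm\,\tau(W_m,F_{[m]})\qquad(0\le m\le d).
\end{equation}
The prefactor is the number of faces of the cube of codimension $m$. For $m=0$, \eqref{eq:face} is the asserted value of $A_0$.

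\subsection{Second part of the proof}

Let $m\ge1$. Up to null sets, $W_m$ is the disjoint union of the sets
\[
W_{m,j}:=\{x\in W_m:\ x_j=\max\{x_1,\dots,x_m\}\},\qquad j\in[m].
\]
Every cube $Q_a$ that meets $W_{m,j}$ has $a\in\N_0^m\times\{0\}^{d-m}$ and $a_j=|a|$. By \eqref{eq:wall}, therefore,
\[
\E\big\|\chi_{W_{m,j}}\{f_T-f_{T\setminus\{j\}}\}\big\|_1<\infty\qquad(j\in T\subseteq[m]).
\]
As $\widehat W_{m,n}\subseteq W_{m,n}$, this includes the trace-norm assertion of Theorem~\ref{th:main}. It also allows us to use \eqref{eq:pair} term by term on $W_{m,j}$:
\begin{equation}\label{eq:split}
\tau(W_m,F_{[m]})=\sum_{(T,j):\ j\in T\subseteq[m]}(-1)^{m-|T|}\,\tau\big(W_{m,j},f_T-f_{T\setminus\{j\}}\big).
\end{equation}

There are $n\binom mn$ pairs $(T,j)$ with $|T|=n$, and each is carried to $([n],n)$ by a permutation of the first $m$ coordinates. Up to null sets, $W_{m,n}$ in turn splits into $(n-1)!$ pieces according to the order of $x_1,\dots,x_{n-1}$. These pieces are the images of $\widehat W_{m,n}$ under the permutations of the first $n-1$ coordinates, which preserve $G_{[n]}$ and $G_{[n-1]}$. Since $n\binom mn(n-1)!=m!/(m-n)!$, formula \eqref{eq:split} becomes
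\[
\tau(W_m,F_{[m]})=\sum_{n=1}^m(-1)^{m-n}\frac{m!}{(m-n)!}\,\tau\big(\widehat W_{m,n},f_n-f_{n-1}\big).
\]
Multiplication by $2^m\binom dm$ produces the constants $c_{m,n}$. Finally, the expected trace norms are finite, so cyclicity of the trace and Fubini's theorem give
\[
\tau\big(\widehat W_{m,n},f_n-f_{n-1}\big)=\Tr\Big(\E\big[\widehat\chi_{m,n}\{f_n-f_{n-1}\}\widehat\chi_{m,n}\big]\Big).
\]
Thus \eqref{eq:face} equals \eqref{eq:coeff}. \qed

\end{document}
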